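# A short construction of nodal bubble towers with a small Hardy term, in every dimension $N\ge3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch and Guo constructed sign-changing bubble towers for a slightly subcritical Dirichlet problem with Hardy coefficient $\mu_0\varepsilon$, where $N\ge7$ and $\mu_0>0$. We give a short, self-contained proof that uses no energy expansion, no blow-up argument and no linear theory for the Hardy ground state. The same proof covers all $N\ge3$ and all $\mu_0\ne0$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain containing $0$. Put $a=\frac{N-2}2$ and $p=\frac{N+2}{N-2}$, and consider
$$-\Delta u-\mu\frac{u}{|x|^2}=|u|^{p-1-\varepsilon}u\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega).\tag{1}$$
With $C_0=(N(N-2))^{a/2}$, $\nu=\sqrt{1-\mu/a^2}$ and $C_\mu=C_0\nu^a$, the standard bubble and the Hardy bubble are
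$$U_{\delta,\xi}=C_0\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^a,\qquad V_\sigma=C_\mu\Big(\frac{\sigma}{\sigma^2|x|^{1-\nu}+|x|^{1+\nu}}\Big)^a.$$
We write $U=U_{1,0}$, so that $-\Delta U=U^p$. Functions in $H_0^1(\Omega)$ are extended by zero.

**Theorem.** *Let $N\ge3$, let $k\ge0$ be an integer, and let $\mu=\mu_0\varepsilon$ with $\mu_0\neq0$ fixed. For every sufficiently small $\varepsilon>0$, problem (1) has a pair of solutions $\pm u_\varepsilon$ such that*
$$u_\varepsilon=\sum_{i=1}^k(-1)^{i-1}U_{\delta_i,\delta_i\zeta_i}+(-1)^kV_\sigma+o(1)\quad\text{in }D^{1,2}(\mathbb R^N),$$
*where $\delta_i=\lambda_i\varepsilon^{\frac{2i-1}{N-2}}$ and $\sigma=\lambda_{k+1}\varepsilon^{\frac{2k+1}{N-2}}$. As $\varepsilon\to0$, each $\zeta_i$ tends to $0$ and each $\lambda_i$ tends to a positive limit, given in (13). If $k\ge1$, then $u_\varepsilon$ changes sign.*

**Previous results.** For $\mu=0$, nodal towers were constructed by Pistoia and Weth [8] in symmetric domains and by Musso and Pistoia [7] in general domains. Esposito, Ghoussoub, Pistoia and Vaira [6] treated a linear perturbation of the critical equation with fixed $\mu$.

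For (1), the best previous result we know is that of Bartsch and Guo [3, Theorem 1.1], first stated in [1]. It is the theorem above for $N\ge7$ and $\mu_0>0$, with $\lambda_i$, $1/\lambda_i$ and $\zeta_i$ bounded. In [1] they remark that $N=6$ is accessible and that $N\le5$ presents technical difficulties.

Their proof is the only one we know. It uses spectral and projection estimates for $V_\sigma$, a blow-up argument with cut-offs on annuli, and a $C^1$ expansion of a reduced energy. It has eleven appendix lemmas and refers to [2] and [7] for several main steps.

**What is new.** We also use a finite-dimensional reduction, but its steps are simpler.

1. The ansatz contains only standard bubbles. The function $V_\sigma$ appears only in the last paragraph of the proof.
2. All nonlinear errors are bounded together, by a pointwise Taylor expansion about the largest bubble (Lemma 1).
3. The linearized operator has an explicit approximate inverse on the fixed space $H^1_0(\Omega)$. No orthogonality conditions or Gram matrices are needed (Lemma 2).
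4. The reduced equations are computed directly (Lemma 3), so the correction is never differentiated in the parameters. Analyticity replaces the computation of a Hessian.

The cases $3\le N\le6$ and $\mu_0<0$ need no extra argument. The proof also repairs two points in [3], described in Section 7.

**Credits and tools.** Projected bubbles are classical [9]. The scales, the centres $\delta_i\zeta_i$ and the use of ratios of consecutive scales come from [7, 3]. Testing the equation and applying degree theory is an established alternative to energy expansions; see [5] for a tower problem. Adding the projection onto the kernel is E. Schmidt's classical device, and assembling an inverse from model inverses is familiar from gluing constructions.

We use textbook tools: the Sobolev and Hardy inequalities, the maximum principle, the Fredholm alternative, the contraction principle and Brouwer degree. The only other result we need is the following.

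**Nondegeneracy** [4, 9]. *For $N\ge3$, the solutions $z\in D^{1,2}(\mathbb R^N)$ of $-\Delta z=pU^{p-1}z$ are exactly the linear combinations of $aU+x\cdot\nabla U$ and $\partial U/\partial x_1,\dots,\partial U/\partial x_N$.*

## 2. Set-up

Let $D=D^{1,2}(\mathbb R^N)$, with inner product $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ and norm $\|\cdot\|$. Let $P$ be the orthogonal projection of $D$ onto $X=H^1_0(\Omega)$. Integrals with no domain are over $\mathbb R^N$, and $|\cdot|_s$ is the norm of $L^s(\Omega)$.

Put $f(u)=|u|^{p-1}u$ and $f_\varepsilon(u)=|u|^{p-1-\varepsilon}u$. The solutions of (1) are the zeros of the odd $C^1$ map $G:X\to X$ defined by
$$\langle G(u),v\rangle=\langle u,v\rangle-\int_\Omega\Big(f_\varepsilon(u)+\frac{\mu u}{|x|^2}\Big)v .$$

**Parameters.** Put
$$m=k+1,\qquad\alpha=\int U^p,\qquad\kappa=\frac1{p+1}\int U^{p+1}.$$
Let $h>0$ be the harmonic function in $\Omega$ with boundary values $|x|^{-2a}$. Our parameters range over
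$$Q_\rho=\{(d,\zeta)\in\mathbb R^m\times(\mathbb R^N)^m:\ |d_i|\le\rho,\ |\zeta_i|\le\rho\text{ for all }i\},$$
where $\rho\in(0,\kappa/2]$ will be fixed in Section 6. Set $t_i=\sum_{j=i}^m(\kappa+d_j)$ and $t_{m+1}=0$. Define $\delta_1,\dots,\delta_m>0$ by
$$\alpha C_0h(0)\,\delta_1^{2a}=\varepsilon t_1,\qquad \alpha U(\zeta_i)\Big(\frac{\delta_{i+1}}{\delta_i}\Big)^a=\varepsilon t_{i+1}\quad(1\le i<m).\tag{2}$$
Thus $\delta_i^a$ is comparable to $\varepsilon^{i-1/2}$. From now on $\varepsilon$ is small, and all constants and all limits as $\varepsilon\to0$ are uniform on $Q_\rho$.

**Bubbles.** The maps $R_iv(x)=\delta_i^{-a}v(x/\delta_i-\zeta_i)$ are unitary on $D$. Put
$$B_i=R_iU=U_{\delta_i,\delta_i\zeta_i},\qquad b_i=(-1)^{i-1}B_i,\qquad W=P\sum_{i=1}^m b_i.$$
For a given $i$, treating $\delta_i$ and $\zeta_i$ as independent variables, write
$$\partial_0=\frac{\delta_i}a\frac{\partial}{\partial\delta_i},\qquad \partial_l=\frac{\partial}{\partial\zeta_{i,l}}\quad(1\le l\le N),\qquad Z_i^l=\partial_lb_i .$$
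Then $-\Delta Z_i^l=f'(b_i)Z_i^l$ and $|Z_i^l|\le CB_i$.

The explicit formula for $B_j$ gives
$$B_j\le C\min\{\delta_j^{-a},\ \delta_j^a|x|^{-2a}\}\le C|x|^{-a},\tag{3}$$
and hence
$$\delta_i^aB_j(\delta_iy)\le C\varepsilon(1+|y|^{-2a})\qquad(j\ne i).\tag{4}$$
In $\Omega$ we have $\varepsilon^C\le B_j\le\varepsilon^{-C}$, so
$$B_j^{-\varepsilon}=1+O(\theta)\ \text{ in }\Omega,\qquad\text{where }\theta=\varepsilon|\ln\varepsilon|.\tag{5}$$
The function $v-Pv$ is harmonic in $\Omega$ with boundary values $v$. By (3) and the maximum principle,
$$|b_i-Pb_i|+|Z_i^l-PZ_i^l|\le C\delta_i^a\le C\sqrt\varepsilon\quad\text{in }\Omega.\tag{6}$$
Finally, as operators on $D$,
$$(I-P)R_i\to0\ \text{ strongly},\qquad R_i^{-1}R_j\to0\ \text{ weakly for }i\ne j.\tag{7}$$
By density, it suffices to check (7) on $v,w\in C_c^\infty(\mathbb R^N)$. For these, $R_iv\in X$ when $\varepsilon$ is small, and $|\langle R_iv,R_jw\rangle|\le C(\delta_j/\delta_i)^{N/2}$ when $j>i$.

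## 3. The nonlinear estimate

**Lemma 1.** *Let $u=W+\phi$, where $\phi\in X$ and $\|\phi\|\le\sqrt\varepsilon$. Fix $i$ and set*
$$\begin{aligned}
E_1&=f_\varepsilon'(u)-\sum_jf'(b_j),\qquad E_2=f_\varepsilon(u)-\sum_jf(b_j),\\
E_3&=f_\varepsilon(u)-f_\varepsilon(b_i)-f'(b_i)(u-b_i)-\sum_{j\ne i}f(b_j).
\end{aligned}$$
*Then, with $\gamma=\frac{p+1}p=\frac{2N}{N+2}$ and uniformly in $\phi$,*
$$|E_1|_{N/2}=o(1),\qquad |E_2|_\gamma\le o(\sqrt\varepsilon)+C\|\phi\|,\qquad |B_iE_3|_1\le o(\varepsilon)+C\|\phi\|^2.$$

*Proof.* Let $w=u-\sum_j b_j$. By (6), $|w|\le C\sqrt\varepsilon+|\phi|$ in $\Omega$. At each point, let $M$ be the largest and $r$ the second largest of $B_1,\dots,B_m$, with $r=0$ if $m=1$. Fix $q$ with $1<q<\min\{\gamma,\frac N{N-2}\}$. In particular $q<\min\{2,p,N/2\}$. For $1\le s\le2$ put
$$\mathcal E_s=M^{p+1-q}r^q+M^{p+1-s}|w|^s+|w|^{p+1}.$$

*Step 1: the integral of $\mathcal E_s$.* For $j\ne n$, the substitution $x=\delta_ny$ and (4) give
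$$\int B_n^{p+1-q}B_j^q\le C\varepsilon^q\int U^{p+1-q}(1+|y|^{-2aq})\,dy\le C\varepsilon^q.\tag{8}$$
The last integral converges at both $0$ and infinity because $2aq<N$. The same bound holds with $q=1$.

The function $M$ is bounded in $L^{p+1}$ and tends to $0$ uniformly away from the origin. Hence $\int_\Omega M^{p+1-s}\to0$, and Hölder's inequality gives
$$\int_\Omega M^{p+1-s}|w|^s\le o(\varepsilon^{s/2})+C\|\phi\|^s.$$
Also $\int_\Omega|w|^{p+1}=O(\varepsilon^{(p+1)/2})=o(\varepsilon)$. Therefore
$$\int_\Omega\mathcal E_s\le o(\varepsilon^{s/2})+C\|\phi\|^s.\tag{9}$$

*Step 2: a single exponent.* Let $\tilde E_1,\tilde E_2,\tilde E_3$ be obtained by replacing $f$ with $f_\varepsilon$ throughout the definitions of $E_1,E_2,E_3$. By (5),
$$|E_1-\tilde E_1|\le C\theta M^{p-1},\qquad |E_2-\tilde E_2|\le C\theta M^p,\qquad B_i|E_3-\tilde E_3|\le C\theta M^p(r+|w|).$$
In the respective norms, the first two differences are $O(\theta)=o(\sqrt\varepsilon)$. The third is $O(\theta\sqrt\varepsilon)=o(\varepsilon)$, by Hölder's inequality and (8) with $q=1$. By (9), it remains to prove that in $\Omega$
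$$|\tilde E_1|^{N/2}\le C\mathcal E_1,\qquad|\tilde E_2|^\gamma\le C\mathcal E_\gamma,\qquad B_i|\tilde E_3|\le C\mathcal E_2.\tag{10}$$

*Step 3: the pointwise bounds.* As functions of the real numbers $b_1,\dots,b_m,w$, the right sides of (10) are homogeneous of degree $p+1$. The left sides are homogeneous of degree $p+1-c\varepsilon$, with $c=N/2,\gamma,1$ respectively. Since $M^{-\varepsilon}\le C$ by (5), we may normalize $M=1$.

If $|w|\ge1$, each left side is at most $C|w|^{p+1}$.

If $|w|\le1$, choose $n$ with $|b_n|=1$ and put $\tau=r+|w|$, so that $|u-b_n|\le C\tau$. Uniformly in $\varepsilon$, the function $f_\varepsilon$ is bounded in $C^1$ on bounded sets and in $C^2$ near $\pm1$. Thus
$$\begin{gathered}|f_\varepsilon'(u)-f_\varepsilon'(b_n)|+|f_\varepsilon(u)-f_\varepsilon(b_n)|\le C\tau,\\ |f_\varepsilon(u)-f_\varepsilon(b_n)-f_\varepsilon'(b_n)(u-b_n)|\le C\tau^2.\end{gathered}$$
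It follows that
$$|\tilde E_1|\le C(\tau+r^{p-1-\varepsilon}),\qquad|\tilde E_2|\le C\tau,\qquad B_i|\tilde E_3|\le C(\tau^2+r^{p-\varepsilon}).$$
For the last bound, use the second-order estimate if $i=n$. If $i\neq n$, use $B_i\le r$ and $\tilde E_3=\tilde E_2-f_\varepsilon'(b_i)(u-b_i)$.

Now raise the three bounds to the powers $N/2$, $\gamma$ and $1$. Every resulting exponent of $r$ is at least $q$. Since $r,|w|\le1$, this gives (10). ∎

## 4. Reduction to finitely many equations

**Lemma 2.** *For small $\varepsilon$ there is $\phi\in X$, depending continuously on $(d,\zeta)\in Q_\rho$, such that $\|\phi\|=o(\sqrt\varepsilon)$ and $G(W+\phi)$ is a linear combination of the functions $PZ_i^l$.*

*Proof.* Define $K:D\to D$ by $\langle Kv,w\rangle=\int f'(U)vw$. It is self-adjoint, and it is compact because $f'(U)\in L^{N/2}$. Let $\Pi$ be the orthogonal projection onto $\ker(I-K)$, and let $A=\Pi-K$.

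The operator $I+A=(I-K)+\Pi$ is injective, since $(I-K)v\perp\Pi v$ for every $v$. By the Fredholm alternative it has an inverse $I+T$ with $T$ compact. Thus $T+A+TA=0$.

Put $A_i=R_iAR_i^{-1}$, and define $T_i$ and $\Pi_i$ in the same way. By nondegeneracy, the range of $\Pi_i$ is spanned by $Z_i^0,\dots,Z_i^N$. Since $A$ and $T$ are compact, (7) gives convergence in operator norm:
$$\|(I-P)A_i\|\to0,\qquad\|T_iA_j\|=\|TR_i^{-1}R_jA\|\to0\quad(i\ne j).$$
Consider $L=P(I+\sum_iA_i)$ as an operator on $X$. In operator norm on $X$,
$$P\Big(I+\sum_iT_i\Big)L=I+P\sum_i(T_i+A_i+T_iA_i)+o(1)=I+o(1).$$
As $L-I$ is compact, $L$ is invertible, and $\|L^{-1}\|\le C$.

We now solve
$$\Phi(\phi):=G(W+\phi)+P\sum_i\Pi_i\phi=0.$$
For $v,w\in X$ we have
$$\langle(\Phi'(\phi)-L)v,w\rangle=-\int_\Omega\Big(E_1+\frac\mu{|x|^2}\Big)vw,\qquad
\langle\Phi(0),v\rangle=-\int_\Omega\Big(E_2|_{\phi=0}+\frac{\mu W}{|x|^2}\Big)v.$$
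By Lemma 1 and the Sobolev and Hardy inequalities, $\|\Phi(0)\|=o(\sqrt\varepsilon)$, and $\|\Phi'(\phi)-L\|=o(1)$ on the ball $\|\phi\|\le\sqrt\varepsilon$. Hence $\phi\mapsto\phi-L^{-1}\Phi(\phi)$ maps this ball into itself with Lipschitz constant at most $\frac12$. Its fixed point satisfies
$$\|\phi\|\le2\|L^{-1}\Phi(0)\|=o(\sqrt\varepsilon).$$
The contraction depends continuously on $(d,\zeta)$, and therefore so does its fixed point. ∎

From now on $u=W+\phi$ with this $\phi$. Define a continuous map $F_\varepsilon=(F_i^l)$ on $Q_\rho$ by
$$F_i^l=\varepsilon^{-1}\langle G(u),PZ_i^l\rangle\qquad(1\le i\le m,\ 0\le l\le N).$$
At a zero of $F_\varepsilon$, the vector $G(u)$ is orthogonal to itself, so $u$ solves (1).

## 5. The reduced equations

For $\xi\in\mathbb R^N$ and $t\ge0$ put
$$g(\xi)=\frac12\int\frac{U(x-\xi)^2}{|x|^2}\,dx,\qquad\psi_t(\xi)=t\ln U(\xi)-\mu_0\,g(\xi).$$

**Lemma 3.** *For $1\le i\le m$,*
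$$F_i^0=d_i+o(1),\qquad(F_i^1,\dots,F_i^N)=\nabla\psi_{t_{i+1}}(\zeta_i)+o(1).\tag{11}$$

*Proof.* Write $Z=Z_i^l$. Since $u\in X$, we have $\langle u,PZ\rangle=\langle u,Z\rangle=\int_\Omega f'(b_i)uZ$. Hence
$$\varepsilon F_i^l=\int_\Omega\big(f'(b_i)u-f_\varepsilon(u)\big)Z+\int_\Omega f_\varepsilon(u)(Z-PZ)-\mu\int_\Omega\frac{u\,PZ}{|x|^2}.$$
In the first integral the terms linear in $u$ cancel, because
$$f'(b_i)u-f_\varepsilon(u)=pf(b_i)-f_\varepsilon(b_i)-\sum_{j\ne i}f(b_j)-E_3.$$
In the second we insert $f_\varepsilon(u)=\sum_jf(b_j)+E_2$. By Lemmas 1 and 2 and (6), the contributions of $E_3$ and $E_2$ are $o(\varepsilon)$. Therefore
$$\begin{aligned}\varepsilon F_i^l={}&\int\big(pf(b_i)-f_\varepsilon(b_i)\big)Z-\sum_{j\ne i}\int f(b_j)Z\\&+\sum_j\int_\Omega f(b_j)(Z-PZ)-\mu\int\frac{u\,PZ}{|x|^2}+o(\varepsilon).\end{aligned}\tag{12}$$
Here we extended the integrals in the first line from $\Omega$ to $\mathbb R^N$. By (3), this costs $O(\varepsilon^{(p+1-\varepsilon)/2})=o(\varepsilon)$. We now evaluate the four terms of (12), including their signs, up to $o(\varepsilon)$.

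*The exponent term.* By scaling,
$$\int f_\varepsilon(b_i)Z=\frac{\partial_l\int B_i^{p+1-\varepsilon}}{p+1-\varepsilon}=\frac{\int U^{p+1-\varepsilon}}{p+1-\varepsilon}\,\partial_l(\delta_i^{a\varepsilon}),$$
and in the same way $\int f(b_i)Z=0$. Since $\delta_i^{a\varepsilon}\to1$, the first term is $-\varepsilon\kappa$ for $l=0$ and $0$ for $l\ge1$.

*The interaction term.* For $j>i$, substitute $x=\delta_jy$. Dominated convergence gives
$$\int f(b_j)Z=Z(0)\int f(b_j)+o\big((\delta_j/\delta_i)^a\big)=(-1)^{i+j}\alpha\delta_j^a\,\partial_l\big(\delta_i^{-a}U(\zeta_i)\big)+o(\varepsilon).$$
For $j<i$, use $\int f(b_j)Z=\langle b_j,Z\rangle=\int b_jf'(b_i)Z$ and substitute $x=\delta_iy$. This gives
$$\int f(b_j)Z=b_j(0)\int f'(b_i)Z+o\big((\delta_i/\delta_j)^a\big)=(-1)^{i+j}\delta_j^{-a}U(\zeta_j)\,\partial_l(\alpha\delta_i^a)+o(\varepsilon).$$
The leading expressions are $O(\varepsilon^{|i-j|})$, so only neighbours matter. By (2):

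- The index $j=i+1$ contributes $-\varepsilon t_{i+1}$ for $l=0$ and $\varepsilon t_{i+1}\partial_l\ln U(\zeta_i)$ for $l\ge1$. For $i=m$ there is no such index, which agrees with $t_{m+1}=0$.
- If $i>1$, the index $j=i-1$ contributes $\varepsilon t_i$ for $l=0$ and $0$ for $l\ge1$.

*The boundary term.* By (6), its $j$th summand is $O(\delta_j^a\delta_i^a)$, which is $o(\varepsilon)$ unless $i=j=1$. Let $i=1$. Uniformly on $\partial\Omega$, the function $\delta_1^{-a}Z$ tends to $C_0|x|^{-2a}$ if $l=0$ and to $0$ if $l\ge1$. By the maximum principle, $\delta_1^{-a}(Z-PZ)$ tends uniformly in $\Omega$ to $C_0h$ or $0$, respectively. Also $\delta_1^{-a}f(b_1)$ has mass $\alpha$ and concentrates at the origin. So the third term is $\alpha C_0h(0)\delta_1^{2a}=\varepsilon t_1$ if $(i,l)=(1,0)$, and $0$ otherwise.

*The Hardy term.* By (7), $u=\sum_j b_j+o(1)$ and $PZ=Z+o(1)$ in $D$. For $j\neq i$ we have $\int B_iB_j|x|^{-2}\to0$. Indeed, after the substitution $x=\delta_iy$, the integrand tends to $0$ by (4), and by (3) it is dominated by $CU(y)|y|^{-a-2}\in L^1$. By Hardy's inequality, the fourth term is therefore
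$$-\mu\int\frac{b_iZ}{|x|^2}=-\mu\,\partial_l\Big(\frac12\int\frac{B_i^2}{|x|^2}\Big)=-\varepsilon\mu_0\,\partial_l\,g(\zeta_i).$$
This vanishes for $l=0$.

Adding the four terms and using $t_i-t_{i+1}-\kappa=d_i$ gives (11). ∎

## 6. Proof of the theorem

**The limit map has an isolated zero.** The function $g$ is positive and radial. It tends to $0$ at infinity, as one sees from Hardy's inequality by approximating $U$ in $D$ with compactly supported functions.

It is also real analytic. Indeed, for $\xi\in\mathbb C^N$ with $|\operatorname{Im}\xi|<\frac12$,
$$\operatorname{Re}\Big(1+\sum_l(x_l-\xi_l)^2\Big)\ge\tfrac34+|x-\operatorname{Re}\xi|^2,$$
so the integral defining $g$ extends holomorphically to such $\xi$.

Thus each $\psi_t$ is radial and analytic. It is not constant: for $t>0$ it is unbounded, and for $t=0$ it equals $-\mu_0g$ with $\mu_0\neq0$. The zeros of its derivative along a line through the origin are therefore isolated. So we can fix $\rho\in(0,\kappa/2]$ such that
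$$\nabla\psi_{j\kappa}(\xi)\ne0\qquad\text{for }0<|\xi|\le\rho,\quad j=0,\dots,k.$$

For $0\le s\le1$ define on $Q_\rho$
$$H_s(d,\zeta)=\big(d_i,\ \nabla\psi_{t_{i+1}(sd)}(\zeta_i)\big)_{i=1}^m .$$
At a zero of $H_s$ we have $d=0$, hence $t_{i+1}=(m-i)\kappa$, hence $\zeta=0$.

**Its degree is nonzero.** The map $H_0$ is the product of the identity in $d$ and the maps $\nabla\psi_{(m-i)\kappa}$. On the sphere $|\zeta_i|=\rho$, each of the latter is a nonzero constant multiple of the identity. So $H_0$ has Brouwer degree $\pm1$ on the interior of $Q_\rho$, and by homotopy so does $H_1$.

By Lemma 3, $F_\varepsilon\to H_1$ uniformly on $Q_\rho$. Hence for every small $\varepsilon$ the map $F_\varepsilon$ has a zero $(d,\zeta)\in Q_\rho$. These zeros tend to $(0,0)$, the only zero of $H_1$. The corresponding functions $\pm u_\varepsilon=\pm(W+\phi)$ solve (1), and by (7)
$$u_\varepsilon=\sum_{i=1}^m(-1)^{i-1}U_{\delta_i,\delta_i\zeta_i}+o(1)\quad\text{in }D.$$
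Again by (7), $R_i^{-1}u_\varepsilon\rightharpoonup(-1)^{i-1}U$. So $u_\varepsilon$ is nonzero, and it changes sign if $k\ge1$. By (2), $\delta_i\varepsilon^{-\frac{2i-1}{N-2}}\to\lambda_i^*>0$, where
$$(\lambda_1^*)^{N-2}=\frac{(k+1)\kappa}{\alpha C_0h(0)},\qquad\Big(\frac{\lambda_{i+1}^*}{\lambda_i^*}\Big)^{a}=\frac{(k+1-i)\kappa}{\alpha C_0}\quad(1\le i\le k).\tag{13}$$

**The innermost bubble.** It remains to replace $U_{\delta_m,\delta_m\zeta_m}$ by $V_\sigma$. Put $\sigma=\delta_m^\nu$. Then $V_\sigma(x)=\delta_m^{-a}V_1(x/\delta_m)$, and $\sigma/\delta_m\to1$ because $\nu=1+O(\varepsilon)$. From the formula
$$V_1=C_\mu|x|^{-a}(|x|^\nu+|x|^{-\nu})^{-a}$$
we see that $\nabla V_1\to\nabla U$ pointwise off the origin. For $\frac12\le\nu\le2$ it also gives
$$|\nabla V_1|\le C|x|^{-N/2}\min\{|x|,|x|^{-1}\}^{a/2}\in L^2(\mathbb R^N).$$
Hence $V_1\to U$ in $D$. Since $\zeta_m\to0$,
$$\|V_\sigma-U_{\delta_m,\delta_m\zeta_m}\|=\|V_1-U(\cdot-\zeta_m)\|\to0 .$$
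This proves the theorem. ∎

## 7. Two points in the earlier proof

These remarks refer to the arXiv version of [3] and are not used above.

First, Proposition 3.1 there asserts uniform invertibility after removing only the dilation mode of the innermost bubble. But $V_1\to U$ as $\mu\to0$. The $N$ translation modes at that scale are therefore approximate zero modes, asymptotically orthogonal to all the removed modes, so the bound cannot be uniform. This is why we give the innermost bubble its own centre $\zeta_m$. The Hardy term then forces $\zeta_m\to0$.

Second, the functions $g_i$ in [3] equal our $\psi_{(k+1-i)\kappa}$ up to additive constants. Their Hessian at $0$ is
$$-(N-2)(k+1-i)\kappa\,I-\mu_0\nabla^2g(0).$$
The computation in [3] retains only the second summand. For each $i\le k$, the two summands cancel at one positive value of $\mu_0$. The analyticity argument of Section 6 covers these values as well.
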